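\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Ax}{\mathit{Ax}}
\newcommand{\ol}{\overline}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ew}{\langle\rangle}

\title{Syntactic completeness of proper display calculi\\ with optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proper display calculi capture axiomatic extensions of lattice-based logics by means of analytic structural rules. Chen, Greco, Palmigiano and Tzimoulis proved that these calculi are \emph{syntactically complete}: each analytic inductive axiom has a cut-free derivation, in pre-normal form, from the rules computed from it. The rules and the derivation can be doubly exponential in the size $n$ of the axiom. In this paper, we lower this bound to $2^{O(n)}$ by admitting structural connectives without logical counterpart. For definite axioms in the distributive setting we lower it to $O(n^4)$, if subderivations are shared. In the distributive setting both results extend to all inductive axioms. Over general lattices they extend too, provided that the new connectives are exempted from the display property. We then prove that none of the qualifications can be removed. Without new connectives, doubly exponential size is necessary for every sound choice of rules. Exponential size is necessary for non-definite axioms, for tree-like derivations, and for calculi with the display property over general lattices. Finally, over general lattices no such calculus captures the inductive axiom $p\vdash\Diamond\Box p$.
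\end{abstract}

\section{Introduction}

Display calculi \cite{Belnap,Wansing} owe much of their usefulness to the fact that cut elimination survives the addition of \emph{analytic} structural rules. This has led to a series of results on the conversion of axioms into such rules. In \cite{Kracht}, the tense logics that can be presented in this way are identified as those with primitive axioms. In \cite{CR}, a conversion procedure is developed for a general class of display calculi. In \cite{GMPTZ}, the logics of normal distributive lattice expansions (DLE-logics) are treated in arbitrary signatures: the convertible axioms are described as the \emph{analytic inductive} ones, and their rules are computed by the correspondence algorithm ALBA. In \cite{GJLPT}, the theory is developed for the logics of general lattice expansions (LE-logics).

The present paper starts from \cite{CGPT}, whose main theorem turns every analytic inductive axiom into a cut-free derivation of that axiom from its ALBA-generated rules. The derivation has a prescribed shape, called \emph{pre-normal form}, and the property is called \emph{syntactic completeness}. More recently, in \cite{DGP}, all inductive axioms are converted into higher-level \emph{inception rules}. Cut elimination is proved for the resulting calculi, and their syntactic completeness is conjectured. Polynomial translations between display and labelled derivations are given in \cite{Lyon} for tense logics. To our knowledge, the size of the rules and of the derivation, as a function of the axiom, has not been determined.

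This size can be very large. Let $h$ be a monotone ternary diamond-like connective, and let $g$ be a ternary box-like connective which is antitone in its first two coordinates. The axiom
\begin{equation}\label{eq:Am}
A_m:\qquad h(p_0,p_0,\alpha_m)\vdash p_m,\qquad\text{where }\alpha_m:=\bigwedge_{i=1}^m g(p_{i-1},p_{i-1},p_i),
\end{equation}
is definite and analytic inductive, and has size $O(m)$. Its ALBA-generated rule has $2^{2^m}$ premises.

We improve on the procedure of \cite{CGPT} by using \emph{auxiliary} structural connectives, and we show that the resulting bounds are optimal. The logical language and the introduction rules are left untouched, and all added rules are ordinary analytic structural rules. Call a calculus \emph{pure} if it has no auxiliary connectives, and \emph{residuated} if all of them come with display postulates. Both kinds are proper display calculi. Table~\ref{tab} gives, in the worst case, the least total size of sound rules for an axiom and of a cut-free derivation of it.

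\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|c|c|c|}
\hline
Axioms of size at most $n$ & Setting & Pure & Residuated & Arbitrary\\
\hline
analytic inductive & LE and DLE & $2^{2^{\Theta(n)}}$ & $2^{\Theta(n)}$ & $2^{\Theta(n)}$\\
definite analytic inductive & LE & $2^{2^{\Theta(n)}}$ & $2^{\Theta(n)}$ & $O(n^4)$\\
definite analytic inductive & DLE & $2^{2^{\Theta(n)}}$ & $O(n^4)$ & $O(n^4)$\\
\hline
\end{tabular}
\caption{The cost of syntactic completeness. For tree-like derivations, each $O(n^4)$ becomes $2^{\Theta(n)}$ and the other entries are unchanged.}\label{tab}
\end{table}

The upper bounds are effective and hold in every signature. The lower bounds hold in the signature $\{h,g\}$. The last column holds for all inductive axioms, analytic or not, and so does the middle column in the distributive setting. In the lattice setting the middle column does not extend, because no residuated calculus captures $p\vdash\Diamond\Box p$.

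Naming subexpressions in order to avoid a blow-up is an old idea. It underlies Tseitin's encoding \cite{Tseitin}, the conversion of first-order theories into rules by means of new predicates \cite{DN}, and the rewriting of queries into nonrecursive Datalog \cite{GS}. Here it is applied to the minimal valuations computed by ALBA, and the derivations follow the pattern of \cite{CGPT}. The difficulty specific to display calculi is that a connective with display postulates must preserve joins. This costs nothing over distributive lattices, and we show that it costs an exponential over general lattices.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes the logics, the calculi and the measure of size. Section~\ref{sec:prop} establishes the general properties of the calculi. The improved syntactic completeness theorem is proved in Section~\ref{sec:upper}, and its optimality in Section~\ref{sec:lower}. Section~\ref{sec:concl} discusses the scope of the results.

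\section{Preliminaries}\label{sec:prelim}

We follow \cite[Section 2]{CGPT}, in a notation which treats the two sides of a sequent together. The lattice setting (LE) and the distributive setting (DLE) are handled in parallel.

\subsection{Normal (D)LE-logics and their algebras}

A signature consists of disjoint sets $\cF$ and $\cG$ of connectives, each coordinate of which is declared monotone or antitone. Formulas are built from atoms with these connectives and $\top,\bot,\wedge,\vee$. An \emph{algebra} is a bounded lattice, distributive in the DLE setting, with operations as follows. Each $f\in\cF$ sends finite joins in monotone coordinates, and finite meets in antitone ones, to joins. Each $g\in\cG$ behaves dually. For a sequent $\Ax$ between formulas, the logic $\mathbf L(\Ax)$ consists of the sequents valid in all algebras which validate $\Ax$.

An algebra is \emph{perfect} if it is complete, the distribution laws above hold for arbitrary joins and meets, and it is join-generated by its completely join-irreducible elements and meet-generated by its completely meet-irreducible ones. In the DLE setting these generators are required to be completely prime. Canonical extensions are perfect.

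Let $\cK:=\cF\cup\cG\cup\{\top,\bot\}$, with $\wedge$ and $\vee$ added in the DLE setting. For $k\in\cK$, put $s_k:=+$ if $k\in\cF\cup\{\top,\wedge\}$, and $s_k:=-$ otherwise. Put $s_{k,i}:=s_k$ if the $i$th coordinate of $k$ is monotone, and $s_{k,i}:=-s_k$ otherwise.

We use two copies of each perfect algebra. The copy of \emph{sort} $+$ is ordered by $\le$, and the copy of sort $-$ by $\ge$. In either copy, $\sqsubseteq$, $\bigsqcup$ and $0$ denote order, join and least element. For $a$ of sort $+$ and $b$ of sort $-$, both $a\bowtie b$ and $b\bowtie a$ mean $a\le b$. Thus $a\bowtie b$ always says that $a\sqsubseteq b$, with $b$ read in the sort of $a$. Moreover, $(\bigsqcup A)\bowtie b$ holds iff $a\bowtie b$ for all $a\in A$.

An operation is \emph{additive} if it preserves arbitrary $\bigsqcup$ in each coordinate. Each $k\in\cK$ is additive, with values of sort $s_k$ and arguments of sorts $s_{k,i}$. Each additive operation $c$ has additive \emph{residuals} $c_i$, determined by
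\begin{equation}\label{eq:res}
c(a_1,\dots,a_r)\bowtie b\quad\Longleftrightarrow\quad a_i\bowtie c_i(a_1,\dots,a_{i-1},b,a_{i+1},\dots,a_r).
\end{equation}

\subsection{Display calculi with auxiliary connectives}

\emph{Structures} are terms of sort $+$ (precedent) or $-$ (succedent). Each formula $\chi$ gives two structures $+\chi$ and $-\chi$, whose signs we usually omit. Each $k\in\cK$ has a structural counterpart $\hat k$, of sort $s_k$ and with arguments of sorts $s_{k,i}$, and there are structural connectives $\hat k_i$ for its residuals. For $U$ of sort $+$ and $V$ of sort $-$, both $U\bowtie V$ and $V\bowtie U$ denote the sequent $U\vdash V$.

The \emph{basic calculus} has the identity axioms $p\vdash p$, Cut, and the \emph{display postulates}, which are the two directions of \eqref{eq:res} for each $\hat k$. It has the weakening rules which replace a displayed $\hat\top$ or $\hat\bot$ by any structure of the same sort. Its introduction rules for $k\in\cK$ are
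\[
\frac{\hat k(\chi_1,\dots,\chi_r)\bowtie V}{k(\chi_1,\dots,\chi_r)\bowtie V}\ (k_{\rm S})
\qquad\qquad
\frac{U_1\bowtie\chi_1\quad\cdots\quad U_r\bowtie\chi_r}{\hat k(U_1,\dots,U_r)\bowtie k(\chi_1,\dots,\chi_r)}\ (k_{\rm P}).
\]
In the LE setting it also has the rules
\[
\frac{\chi_i\bowtie V}{(\chi_1\circ\chi_2)\bowtie V}\ (\mathrm{Jun})\ \text{ for }{+}\wedge,\ {-}\vee,
\qquad\qquad
\frac{\chi_1\bowtie V\quad\chi_2\bowtie V}{(\chi_1\circ\chi_2)\bowtie V}\ (\mathrm{Cho})\ \text{ for }{+}\vee,\ {-}\wedge .
\]
In the DLE setting it has instead the unit, exchange, associativity, weakening and contraction rules for $\hat\wedge$ and $\hat\vee$. There (Jun) and (Cho) are derivable in a bounded number of steps, and we use them as abbreviations. The basic calculus derives every sequent valid in all algebras.

A \emph{structural rule} is a rule scheme with finitely many premises, built from sorted variables and structural connectives. It is \emph{analytic} if no variable occurs twice in the conclusion, and every variable of a premise occurs in the conclusion. This is what Belnap's conditions, in Wansing's form, require of such a scheme \cite{GMPTZ}. The structural rules of the basic calculus are analytic.

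\begin{definition}
A \emph{calculus} extends the basic calculus with finitely many \emph{auxiliary} structural connectives and finitely many analytic structural rules. It is \emph{pure} if it has no auxiliary connectives. It is \emph{residuated} if they come in families $c,c_1,\dots,c_r$, where $r$ is the arity of $c$, with both directions of \eqref{eq:res} among the rules.

A calculus is \emph{sound for} $\Ax$ if, on every perfect algebra validating $\Ax$, the auxiliary connectives can be interpreted so that all rules preserve truth. It is \emph{conservative for} $\Ax$ if every sequent between formulas which it derives belongs to $\mathbf L(\Ax)$.
\end{definition}

In a residuated calculus every substructure of a sequent can be displayed, that is, isolated on one side by display postulates.

\subsection{Inductive axioms}

In the generation trees of $\varphi\vdash\psi$, the root of $\varphi$ has sign $+$, the root of $\psi$ has sign $-$, and signs change exactly at antitone coordinates. We write $\chi_\nu$ for the subformula at the node $\nu$, regarded as a structure whose sort is the sign of $\nu$. The children of $\nu$ are $\nu_1,\nu_2,\dots$

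A node labelled with $k\in\cK$ is \emph{natural} if its sign is $s_k$, and \emph{opposite} otherwise. The nodes $+\wedge,-\vee,+\top,-\bot$ are \emph{junction} nodes, and $+\vee,-\wedge$ are \emph{choice} nodes. The \emph{Skeleton} nodes are the natural nodes and the choice nodes. The \emph{PIA} nodes are the opposite nodes and the junction nodes. This is the classification of \cite{CGPT}, with the treatment of constants made explicit.

\begin{definition}\label{def:ind}
Let $\varepsilon$ assign a sign to each atom, and call a leaf $p$ \emph{critical} if its sign is $\varepsilon(p)$. A sequent is \emph{inductive} if there are such an $\varepsilon$, a strict order $<_\Omega$ on its atoms, and a set of Skeleton nodes closed under parents (the \emph{skeleton}), with the following property. Let $\nu$ be a proper ancestor of a critical leaf $p$, lying outside the skeleton. Then either
\begin{enumerate}
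\item $\nu$ is a junction node, or
\item $\nu$ is opposite, and in the subtrees of those children which do not lead to that leaf, every occurrence of an atom $q$ is non-critical and satisfies $q<_\Omega p$.
\end{enumerate}
The sequent is \emph{analytic} if moreover all connectives outside the skeleton are PIA nodes. It is \emph{definite} if the skeleton has no choice nodes.
\end{definition}

Inductive axioms will be given together with these data. We use the canonicity theorem: \emph{if an algebra validates an inductive axiom, then so does its canonical extension} (\cite{CP19}; for the DLE setting see \cite{CP12,GMPTZ}).

A \emph{component} of an inductive axiom is obtained by replacing each choice node of the skeleton by one of its children, starting from the roots. An axiom of size $n$ has at most $2^n$ components. They are definite inductive consequences of it, and they are analytic if it is.

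For a definite axiom, let $\varrho_1,\dots,\varrho_l$ be the topmost nodes outside the skeleton. Its \emph{skeleton sequent} $S$ is obtained by replacing each $\chi_{\varrho_j}$ by a variable $X_j$ of the same sort, and each connective $k$ of the skeleton by $\hat k$. We write $E^\bullet$ for the result of substituting $\chi_{\varrho_j}$ for each $X_j$ in an expression $E$.

\subsection{Size and pre-normal form}

A \emph{derivation} is a list of inferences in which each premise is the conclusion of an earlier inference. It is \emph{tree-like} if each conclusion is used at most once. Its \emph{size} is the number of symbols in its inferences, with all premises written out. The \emph{total size} of a calculus and a derivation is this number plus the size of the rules added to the basic calculus. The \emph{cost} of $\Ax$ in a class of calculi is the least total size of a calculus of that class, sound for $\Ax$, and a cut-free derivation of $\Ax$ in it. This is the quantity in Table~\ref{tab}.

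The calculi we construct have one \emph{main rule} for each component, and \emph{defining rules} for the auxiliary connectives. A derivation of an analytic inductive axiom is in \emph{pre-normal form} if each main rule is applied once, and:
\begin{itemize}
\item below these applications there are only display postulates, $(k_{\rm S})$ and (Cho);
\item above them there are only identity axioms, display postulates, $(k_{\rm P})$, (Jun) and defining rules.
\end{itemize}
This is the shape required in \cite{CGPT}, with defining rules allowed in the upper part.

\section{Properties of the calculi}\label{sec:prop}

The first lemma is the argument behind semantic cut elimination \cite{Okada,GJ,GJLPT}. We include it because we need it for auxiliary connectives without residuals, and again in Section~\ref{sec:lower}.

Fix a calculus and a set $P$ of sequents closed under its structural rules. For a set $\cU$ of structures of one sort, let $\cU^\perp$ be the set of all $V$ of the other sort such that $(U\bowtie V)\in P$ for all $U\in\cU$. Suppose that each atom $p$ is assigned sets $|{+}p|$ and $|{-}p|$ of structures of sorts $+$ and $-$, each of which is the ${}^\perp$ of the other. Extend the assignment to formulas by
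\[
|{-}s_k\,k(\ol\chi)|:=\{\hat k(\ol U): U_i\in|s_{k,i}\,\chi_i|\text{ for all }i\}^\perp\qquad(k\in\cK).
\]
In the LE setting, also put $|{+}(\chi\wedge\chi')|:=|{+}\chi|\cap|{+}\chi'|$ and $|{-}(\chi\vee\chi')|:=|{-}\chi|\cap|{-}\chi'|$. In each case the set for the other sign is obtained by applying ${}^\perp$. Then $|{+}\chi|$ and $|{-}\chi|$ are the ${}^\perp$ of each other for every $\chi$. A \emph{realization} of a sequent replaces each structure $\pm\chi$ in it by a member of $|{\pm}\chi|$, independently for different occurrences.

\begin{lemma}\label{lem:real}
Every realization of a derivable sequent belongs to $P$.
\end{lemma}
\begin{proof}
By induction on derivations. Identity axioms are immediate. Note that all realizations of $U\bowtie\pm\chi$ are in $P$ iff all realizations of $U$ are in $|{\mp}\chi|$. This gives Cut, since a realization of the conclusion is then a realization of the right premise. Together with the definition of $|\cdot|$, it also gives $(k_{\rm S})$, $(k_{\rm P})$, (Jun) and (Cho).

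Consider an application of a structural rule. No variable is repeated in the conclusion of the rule, so a realization of the conclusion is again an instance of it. The corresponding premises are realizations of the original ones. They are in $P$, and $P$ is closed under the rule.
\end{proof}

\begin{cor}\label{cor:cut}
In every calculus, every derivable sequent has a cut-free derivation.
\end{cor}
\begin{proof}
Let $P$ be the set of cut-free derivable sequents, and put $|{+}p|:=\{-p\}^\perp$. We claim that $\pm\chi\in|{\pm}\chi|$ for all $\chi$. For atoms this follows from the identity axioms. For $\chi=k(\ol\chi)$, the induction hypothesis and $(k_{\rm P})$ give $-s_k\chi\in|{-}s_k\chi|$, while the induction hypothesis and $(k_{\rm S})$ give $s_k\chi\in|{-}s_k\chi|^\perp$. For $\wedge$ and $\vee$ in the LE setting, use (Jun) and (Cho). So every sequent is a realization of itself, and Lemma~\ref{lem:real} applies.
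\end{proof}

Since structural rules are analytic, every formula occurring as a structure in a cut-free derivation of $\varphi\vdash\psi$ is some $\chi_\nu$, with the sort of $\nu$.

\begin{cor}\label{cor:exact}
Let $\Ax$ be inductive. A calculus which is sound for $\Ax$ is conservative for $\Ax$. If it also derives $\Ax$, then every sequent of $\mathbf L(\Ax)$ has a cut-free derivation in it.
\end{cor}
\begin{proof}
A sequent outside $\mathbf L(\Ax)$ fails in an algebra validating $\Ax$, and hence in its canonical extension. This extension is perfect and validates $\Ax$, so the sequent is not derivable. Conversely, derivable sequents are closed under substitution, because each $\chi\vdash\chi$ is derivable. They are also closed under the rules of the basic logic. Now apply Corollary~\ref{cor:cut}.
\end{proof}

The lower part of a derivation in pre-normal form is built as in \cite[Section 3]{CGPT}.

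\begin{lemma}\label{lem:skel}
An inductive axiom of size $n$ has a tree-like derivation from the sequents $S^\bullet$ of its components, each used once, by display postulates, $(k_{\rm S})$ and {\rm(Cho)}. Its size is $O(n^3)$ per component.
\end{lemma}
\begin{proof}
Work upwards from the axiom. As long as some $\chi_\nu$ with $\nu$ in the skeleton occurs as a structure, display it, apply $(k_{\rm S})$ or (Cho) backwards, and undo the display. The branches correspond to the components and end in their sequents $S^\bullet$. Each branch has $O(n^2)$ inferences of size $O(n)$.
\end{proof}

\section{Syntactic completeness}\label{sec:upper}

We first treat definite axioms, then restore the display property, and finally state the general theorem. In Sections~\ref{ssec:def} and~\ref{ssec:disp}, $\Ax$ is a definite inductive axiom of size $n$, with skeleton sequent $S$ in the variables $\ol X=X_1,\dots,X_l$.

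\subsection{Syntactic completeness for definite inductive axioms}\label{ssec:def}

In what follows, we only consider nodes outside the skeleton. A node is \emph{active} if its subtree contains a critical leaf, and \emph{passive} otherwise. By Definition~\ref{def:ind}, an active inner node is either a junction node, or an opposite node with exactly one active child. A node is \emph{exposed} if it is active, or is one of the $\varrho_j$, or is a child of an active junction node. The \emph{side nodes} of an exposed node are the passive children of its opposite proper ancestors.

The \emph{dependency graph} has an edge
\begin{itemize}
\item from each passive node to each of its children;
\item from each passive leaf $p$ to each critical leaf $p$;
\item from each critical leaf to each of its side nodes.
\end{itemize}

\begin{lemma}\label{lem:dag}
The dependency graph is acyclic and has at most $2^n$ paths.
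\end{lemma}
\begin{proof}
A cycle would contain a critical leaf. But along any path, the atoms at successive critical leaves decrease in $<_\Omega$. In an acyclic graph a path is determined by its set of vertices.
\end{proof}

For each passive node $\nu$, take an auxiliary connective $c_\nu$ and put $N_\nu:=c_\nu(\ol X)$. Its sort is opposite to the sign of $\nu$. It will stand for the value of $\chi_\nu$ under the minimal valuation determined by $\ol X$.

For each exposed node $\nu$, define a structure $C_\nu$, whose sort is the sign of $\nu$. Put $C_{\varrho_j}:=X_j$. If $\nu$ is an active junction node, put $C_{\nu_i}:=C_\nu$. If $\nu$ is an opposite $k$-node with active child $\nu_i$, put
\[
C_{\nu_i}:=\hat k_i(N_{\nu_1},\dots,N_{\nu_{i-1}},C_\nu,N_{\nu_{i+1}},\dots,N_{\nu_r}).
\]

If a passive node $\nu$ is an atom or a PIA node, we assign to it a list of \emph{bodies}:
\begin{itemize}
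\item if $\nu$ is the atom $p$, the structures $C_\mu$ for all critical leaves $\mu$ labelled with $p$;
\item if $\nu$ is a junction node, the structures $N_{\nu_i}$ for all its children;
\item if $\nu$ is an opposite $k$-node, the single structure $\hat k(N_{\nu_1},\dots,N_{\nu_r})$.
\end{itemize}
The list may be empty. The defining rule of such a node is (D1) below. Any other passive node is a choice node, which gets the two rules (D2), or a natural $k$-node, which gets (D3). Here $Y,Y_1,\dots,Y_r$ are new variables.
\[
\frac{(B\bowtie Y)_{B\text{ a body of }\nu}}{N_\nu\bowtie Y}\ (\mathrm{D1})
\qquad
\frac{N_{\nu_i}\bowtie Y}{N_\nu\bowtie Y}\ (\mathrm{D2})
\qquad
\frac{N_{\nu_1}\bowtie Y_1\quad\cdots\quad N_{\nu_r}\bowtie Y_r}{N_\nu\bowtie\hat k(Y_1,\dots,Y_r)}\ (\mathrm{D3})
\]
The main rule is
\[
\frac{(C_\nu\bowtie N_\nu)_{\nu\text{ exposed and passive}}}{S}\ (\mathrm M).
\]
All these rules are analytic, since each $X_j$ occurs exactly once in each conclusion. If $\Ax$ is analytic, only (D1) and (M) occur.

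\begin{example}\label{ex:Am}
For the axiom $A_m$ of \eqref{eq:Am}, take $\varepsilon(p_i)=+$ and $p_0<_\Omega\dots<_\Omega p_m$. The passive nodes are the leaves $-p_i$. Identifying the connectives of leaves with the same atom, we get
\[
\frac{X_1\vdash Y\quad X_2\vdash Y}{N_{p_0}\vdash Y}
\qquad
\frac{\hat g_3(N_{p_{i-1}},N_{p_{i-1}},X_3)\vdash Y}{N_{p_i}\vdash Y}
\qquad
\frac{N_{p_m}\vdash X_4}{\hat h(X_1,X_2,X_3)\vdash X_4}.
\]
For the non-analytic axiom $p\vdash\Diamond\Box p$, with $\varepsilon(p)=+$, we get
\[
\frac{X_1\vdash Y}{N_p\vdash Y}\qquad
\frac{N_p\vdash Y}{N_\Box\vdash\hat\Box Y}\qquad
\frac{\hat\Diamond N_\Box\vdash Y}{N_\Diamond\vdash Y}\qquad
\frac{N_\Diamond\vdash X_2}{X_1\vdash X_2}.
\]
\end{example}

\begin{prop}\label{prop:sound}
The calculus with the rules {\rm(D1)--(D3)} and {\rm(M)} is sound for $\Ax$, with each $c_\nu$ interpreted as a $\sqsubseteq$-monotone operation.
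\end{prop}
\begin{proof}
Take a perfect algebra validating $\Ax$, and values $\ol x$ for $\ol X$. Define a valuation $v$ and the values $c_\nu(\ol x)$ together by
\[
v(p):=\bigsqcup\{C_\mu(\ol x):\mu\text{ a critical leaf labelled with }p\},\qquad c_\nu(\ol x):=v(\chi_\nu),
\]
where the join is taken in sort $\varepsilon(p)$. This is a recursion on $<_\Omega$, because the side nodes of $\mu$ only contain atoms below $p$. The same recursion gives monotonicity in $\ol x$. Indeed, all atoms $p$ under a passive node $\nu$ have sign $-\varepsilon(p)$, so $v(\chi_\nu)$, read in the sort of $N_\nu$, is $\sqsubseteq$-monotone in each $v(p)$.

For a node with rule (D1), the value of $N_\nu$ is the $\bigsqcup$ of the values of its bodies, so (D1) is sound. For a choice node we have $N_\nu\sqsubseteq N_{\nu_i}$, so (D2) is sound. The premises of (D3) say that $Y_i\sqsubseteq v(\chi_{\nu_i})$ in sort $s_{k,i}$. They imply $k(\ol Y)\sqsubseteq v(\chi_\nu)$ in sort $s_k$, which is the conclusion.

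Suppose that the premises of (M) are true. We show that $C_\nu(\ol x)\sqsubseteq v(\chi_\nu)$ for all exposed $\nu$, going from the leaves to the roots. For passive $\nu$ this is a premise, and for a critical leaf it holds by the definition of $v$. At a junction node, $v(\chi_\nu)$ is the $\sqsubseteq$-meet of the values of the children. At an opposite node, the claim is equivalent to the claim for the active child, by \eqref{eq:res}. Hence $x_j\sqsubseteq v(\chi_{\varrho_j})$ for all $j$. Since $\Ax$ is valid, $S$ is true at the values $v(\chi_{\varrho_j})$, and therefore at $\ol x$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\nu$ be exposed. From $\chi_\nu\bowtie V$ and the sequents $N_\lambda^\bullet\bowtie\chi_\lambda$, for the side nodes $\lambda$ of $\nu$, one derives $C_\nu^\bullet\bowtie V$ by $O(n)$ applications of {\rm(Jun)}, $(k_{\rm P})$ and display postulates.
\end{lemma}
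\begin{proof}
By induction on the depth of $\nu$, for all $V$. For $\nu=\varrho_j$ we have $C_\nu^\bullet=\chi_\nu$. Otherwise let $\mu$ be the parent of $\nu$. If $\mu$ is a junction node, (Jun) gives $\chi_\mu\bowtie V$, and the induction hypothesis applies. If $\mu$ is an opposite $k$-node and $\nu=\mu_i$, then $(k_{\rm P})$ gives
\[
\chi_\mu\bowtie\hat k(N_{\mu_1}^\bullet,\dots,V,\dots,N_{\mu_r}^\bullet).
\]
The induction hypothesis replaces $\chi_\mu$ by $C_\mu^\bullet$, and one display postulate gives $C_\nu^\bullet\bowtie V$.
\end{proof}

\begin{prop}\label{prop:der}
In this calculus, $\Ax$ has a cut-free derivation of total size $O(n^4)$, and a tree-like one of total size $2^{O(n)}$. If $\Ax$ is analytic, both are in pre-normal form.
\end{prop}
\begin{proof}
We derive $N_\nu^\bullet\bowtie\chi_\nu$ for each passive $\nu$, by recursion on the dependency graph.
\begin{itemize}
\item If $\nu$ is an atom, then $\chi_\mu\bowtie\chi_\nu$ is an identity axiom for each critical leaf $\mu$ with that atom. Lemma~\ref{lem:lift} gives $C_\mu^\bullet\bowtie\chi_\nu$. Apply (D1).
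\item If $\nu$ is a junction node, (Jun) gives $N_{\nu_i}^\bullet\bowtie\chi_\nu$ for each child. Apply (D1).
\item If $\nu$ is opposite, apply $(k_{\rm P})$ and then (D1).
\item If $\nu$ has the rules (D2), they give $N_\nu^\bullet\bowtie\chi_{\nu_i}$ for $i=1,2$. Apply (Cho).
\item If $\nu$ has the rule (D3), apply it with $Y_i:=\chi_{\nu_i}$, and then apply $(k_{\rm S})$.
\end{itemize}
For exposed passive $\nu$, Lemma~\ref{lem:lift} now gives $C_\nu^\bullet\bowtie N_\nu^\bullet$. Then (M) gives $S^\bullet$, and Lemma~\ref{lem:skel} gives $\Ax$. If $\Ax$ is analytic, the last two cases do not arise, so the derivation is in pre-normal form.

Each $N_\nu^\bullet$ has size $O(n)$, so each sequent has size $O(n^2)$. Lemma~\ref{lem:lift} is needed once for each critical leaf and each exposed passive node. This accounts for $O(n^2)$ inferences of size $O(n^2)$. Outside the skeleton there are $O(n)$ further inferences, each with at most $n$ premises. The size is therefore $O(n^4)$, and this also bounds the size of the rules. If no subderivation is shared, the recursive calls follow paths of the dependency graph, so there are $2^{O(n)}$ of them by Lemma~\ref{lem:dag}.
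\end{proof}

\subsection{Restoring the display property}\label{ssec:disp}

By \eqref{eq:res}, display postulates for $c_\nu$ can be added soundly as soon as $c_\nu$ has an additive interpretation.

\begin{prop}\label{prop:dle}
In the DLE setting, the calculus of Section~\ref{ssec:def} remains sound for $\Ax$ when residuals and display postulates are added for all $c_\nu$.
\end{prop}
\begin{proof}
Call a tuple \emph{prime} if all its entries are completely $\bigsqcup$-prime. Replace the operations of Proposition~\ref{prop:sound} by
\[
c'_\nu(\ol x):=\bigsqcup\{c_\nu(\ol u):\ol u\sqsubseteq\ol x,\ \ol u\text{ prime}\}.
\]
These are additive. By monotonicity, they agree with the $c_\nu$ on prime tuples.

Suppose that the premises of a defining or main rule are true at $\ol x$ under the new interpretation, with the other variables fixed. Then they are true at every prime $\ol u\sqsubseteq\ol x$. Auxiliary connectives are only applied to $\ol X$ in these rules, so the two interpretations agree at $\ol u$. Hence the conclusion is true at $\ol u$. Each $X_j$ occurs exactly once in the conclusion, all connectives are now additive, and $x_j$ is the join of the primes below it. So the conclusion is true at $\ol x$.
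\end{proof}

\begin{prop}\label{prop:le}
If $\Ax$ is analytic, then in either setting there are a residuated calculus sound for $\Ax$ and a tree-like derivation of $\Ax$ in pre-normal form, of total size $2^{O(n)}$.
\end{prop}
\begin{proof}
We change the arities, by recursion on the dependency graph. Let $c_\nu$ have one argument for each \emph{occurrence} of a variable in the bodies of $\nu$. Let $N_\nu$ be $c_\nu$ applied to the list of these occurrences. The arity $a$ of $c_\nu$ is the number of paths from $\nu$ to critical leaves, so $a\le 2^n$. Rename the occurrences apart as $Z_1,\dots,Z_a$, and write $B'$ for the renamed body $B$. The defining rule is now
\[
\frac{(B'\bowtie Y)_{B\text{ a body of }\nu}}{c_\nu(Z_1,\dots,Z_a)\bowtie Y}.
\]
It is analytic, and (D1) is an instance of it. Keep (M), and add residuals and display postulates. The tree-like derivation of Proposition~\ref{prop:der} carries over, with sequents of size $2^{O(n)}$.

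For soundness, put $c_\nu(\ol z):=0$ if some $z_i$ is $0$, and $c_\nu(\ol z):=\bigsqcup_B B'(\ol z)$ otherwise. The defining rule is then sound. To check additivity, fix all arguments but $z_i$. If one of them is $0$, the map is constantly $0$. Otherwise, since $Z_i$ occurs only once in the bodies, the map sends $0$ to $0$ and each $z\ne0$ to $b(z)\sqcup e$. Here $e$ is a constant, and $b$ is additive by induction. Such a map preserves all joins.

Finally, consider (M) at values $\ol x$. If some $x_j$ is $0$, then one side of $S$ has the value $0$, and $S$ is true. Otherwise, by induction, each $N_\nu$ has the same value as in Proposition~\ref{prop:sound}, and the argument given there applies.
\end{proof}

For comparison, we recover the derivation of \cite{CGPT} and bound its size.

\begin{prop}\label{prop:pure}
If $\Ax$ is analytic, there are a pure calculus sound for $\Ax$ and a tree-like derivation of $\Ax$ in pre-normal form, of total size $2^{2^{O(n)}}$.
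\end{prop}
\begin{proof}
An \emph{unfolding} of an expression is obtained by replacing occurrences of the $N_\nu$, each by one of its bodies, until none is left. Under the interpretation of Proposition~\ref{prop:sound}, each $N_\nu$ and each $C_\nu$ is the $\bigsqcup$ of its unfoldings, by additivity. So (M) remains sound if each premise is replaced by all its unfoldings.

By Lemma~\ref{lem:dag}, an unfolding takes $2^{O(n)}$ replacements, with at most $n$ options each. So there are $2^{2^{O(n)}}$ premises. The proof of Lemma~\ref{lem:lift} does not depend on the shape of the $N_\lambda$. Hence the recursion of Proposition~\ref{prop:der} derives each premise in size $2^{O(n)}$, if at each node we follow only the chosen body and omit (D1).
\end{proof}

\subsection{Syntactic completeness for inductive axioms}

\begin{thm}\label{thm:main}
Let $\Ax$ be an inductive axiom of size $n$, in any signature and either setting.
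\begin{enumerate}
\item There are a calculus sound for $\Ax$ and a cut-free tree-like derivation of $\Ax$ in it, of total size $2^{O(n)}$. The calculus can be chosen residuated if $\Ax$ is analytic or the setting is distributive.
\item If $\Ax$ is definite, there are a calculus sound for $\Ax$ and a cut-free derivation of $\Ax$ in it, of total size $O(n^4)$. The calculus can be chosen residuated if the setting is distributive.
\item If $\Ax$ is analytic, there are a pure calculus sound for $\Ax$ and a cut-free tree-like derivation of $\Ax$ in it, of total size $2^{2^{O(n)}}$.
\end{enumerate}
Each calculus and derivation is computable in time polynomial in the stated bound. The sequents between formulas with a cut-free derivation in the calculus are exactly those of $\mathbf L(\Ax)$. If $\Ax$ is analytic, its derivation is in pre-normal form.
\end{thm}
\begin{proof}
For definite axioms, use Propositions~\ref{prop:sound} and \ref{prop:der}--\ref{prop:pure}. The display postulates added in Proposition~\ref{prop:dle} have size $O(n^3)$. In general, treat each of the at most $2^n$ components separately, with its own auxiliary connectives. Stop each derivation at $S^\bullet$, and join them by Lemma~\ref{lem:skel}. The calculus is sound because the components follow from $\Ax$. All constructions are explicit recursions, and Corollary~\ref{cor:exact} identifies the derivable sequents.
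\end{proof}

\section{Optimality}\label{sec:lower}

Except in Theorem~\ref{thm:none}, the signature is $\cF=\{h\}$, $\cG=\{g\}$, as in \eqref{eq:Am}. The third residual of $g$ satisfies $g_3(a,b,c)\le d$ iff $c\le g(a,b,d)$. Any operation $g_3$ on a complete lattice which preserves all joins in each coordinate determines such a $g$.

\subsection{Pure calculi}

A \emph{frame} is a set with two $4$-ary relations $H$ and $G$. Its powerset is a perfect distributive algebra, with
\[
h(A,B,C):=\{u: H(u,a,b,c)\text{ for some }a\in A,\ b\in B,\ c\in C\},
\]
and with $g_3$ defined in the same way from $G$.

Given distinct points $w,x,y,z$, define sets of terms by $\cT_0:=\{x,y\}$ and $\cT_{i+1}:=\{g_3(t,t',z):t,t'\in\cT_i\}$. Points in terms denote singletons. We have $|\cT_m|=2^{2^m}$. For $m\geq1$ and $t\in\cT_m$, the frame $F+t$ is obtained from $F$ by adding a copy of the binary tree of $t$. The root is $w$, the other inner nodes are new points, and each leaf is $x$ or $y$ as in $t$. For each inner node $u$ with children $a,b$ we add the tuple $(u,a,b,z)$ to $G$. Let $F_0$ be the frame on $\{w,x,y,z\}$ with $H=\{(w,x,y,z)\}$ and $G=\varnothing$.

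\begin{thm}\label{thm:pure}
Let $m\ge1$. In either setting, a pure calculus which is sound for $A_m$ and derives it has a structural rule with at least $2^{2^m}$ premises.
\end{thm}
\begin{proof}
We first translate rules into conditions on frames. Say that a point \emph{supports} a structure of sort $+$ if it belongs to its value, and one of sort $-$ if it does not. A sequent is false iff some point supports both sides. A point $u$ supports $c(U_1,\dots,U_r)$ iff there are points $u_i$ supporting $U_i$ such that $(u,\ol u)$ satisfies a condition depending on $c$. For $\hat h,\hat g$ and their residuals, the condition is $H$ or $G$ with permuted arguments. For the other pure connectives, it says that all $u_i$ equal $u$.

Consider an analytic rule with variables $\ol X$, conclusion $S_0$ and premises $S_1,\dots,S_r$. Let $\pi_i(\ol u)$ say that $S_i$ is false when each $X_j$ is supported by $u_j$ alone. By the above, $\pi_i$ is an existentially quantified conjunction of atomic formulas. The rule preserves truth on a frame iff the frame satisfies
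\begin{equation}\label{eq:geo}
\forall\ol u\,\big(\pi_0(\ol u)\to\pi_1(\ol u)\vee\dots\vee\pi_r(\ol u)\big).
\end{equation}
Necessity is clear. For sufficiency, suppose that $S_0$ is false. No variable is repeated in it, so it stays false when each support is shrunk to a suitable single point. Some premise is then false, and it stays false when the supports are restored.

Suppose now that all structural rules have fewer than $2^{2^m}$ premises. Call a frame \emph{good} if $H=\{(w,x,y,z)\}$, the point $w$ is not the second or third entry of any tuple of $G$, and $w\notin t$ for all $t\in\cT_m$. The frame $F_0$ is good. A good frame refutes $A_m$, under the valuation $p_i:=\bigcup\cT_i$.

Let $F$ be finite and good, and let $t\in\cT_m$. Then $F+t$ validates $A_m$. Indeed, if the left side is nonempty, it is $\{w\}$, and we have $x,y\in p_0$ and $z\in\alpha_m$. So the nodes of height $i$ in the added tree belong to $p_i$, and $w\in p_m$.

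Moreover, $t$ is the only member of $\cT_m$ which contains $w$ in $F+t$. To see this, consider a tree of tuples witnessing $w\in t'$. If its top tuple is old, then all its tuples are old, since the second and third entries of old tuples are old points other than $w$. This contradicts goodness. If its top tuple is new, then it is the added tree, and $t'=t$.

Now let $\pi_0(\ol u)$ hold in $F$ for some rule. By soundness, for each $t\in\cT_m$ some $\pi_i(\ol u)$ with $i\geq1$ holds in $F+t$. By the pigeonhole principle, the same $i$ serves two distinct terms $t,t'$. Then $\pi_i(\ol u)$ holds in the direct product
\[
F':=(F+t)\times(F+t'),
\]
which extends $F$ along the diagonal. The frame $F'$ is finite and good, because a term containing $w$ in $F'$ would do so in both factors.

Start from $F_0$ and iterate this step, so that every pair of a rule and a tuple of points is considered infinitely often. The union of the chain is good, and satisfies \eqref{eq:geo} for every rule. So all rules of the calculus preserve truth on a frame which refutes $A_m$. This is a contradiction.
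\end{proof}

The ALBA-generated rule for $A_m$ therefore has the least possible number of premises.

\subsection{Tree-like derivations and non-definite axioms}

From here on we only assume conservativity, which by Corollary~\ref{cor:exact} follows from soundness.

\begin{thm}\label{thm:tree}
Let $m\geq1$. In either setting, and in any calculus conservative for $A_m$, every cut-free tree-like derivation of $A_m$ has at least $2^m-1$ applications of $(g_{\rm P})$.
\end{thm}
\begin{proof}
Fix $t\in\cT_m$, and let $I$ be the set of the $2^m-1$ inner nodes of its tree in $F_0+t$. Take atoms $q_B$ for $B\subseteq I$, and put
\[
\zeta:=\bigwedge_{B,C\subseteq I}g\Big(q_B,q_C,\bigvee_{u\in I}q_{B\cup C\cup\{u\}}\Big),\qquad
\kappa(A,j):=\bigvee\{q_B:|B\setminus A|\le j\}.
\]
Consider a sequent of the derivation with at most $j$ applications of $(g_{\rm P})$ in its subderivation, and let $A\subseteq I$. We claim that it is derivable after any replacement of its formulas of the following kind:
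\begin{itemize}
\item each occurrence of an atom of sort $+$ becomes some $q_B$ with $B\subseteq A$;
\item each occurrence of an atom of sort $-$ becomes some $\chi$ such that $\kappa(A,j)\vdash\chi$ is derivable;
\item non-atomic subformulas of $\alpha_m$ become $\zeta$, and $h(p_0,p_0,\alpha_m)$ becomes $h(q_\varnothing,q_\varnothing,\zeta)$.
\end{itemize}
We argue by induction, writing $*$ for the replacement. Identity axioms, structural rules and $(h_{\rm S})$ are immediate. An introduction of $\wedge$ becomes a repetition or a contraction.

Consider $(g_{\rm P})$, with premises $U_1\vdash p_{i-1}$, $U_2\vdash p_{i-1}$ and $p_i\vdash V$. Let $j_1,j_2,j_3$ be their numbers of applications, and put $j':=j_1+j_2+1$. As the derivation is tree-like, $j'+j_3\le j$. The induction hypothesis gives $U_1^*\vdash\kappa(A,j_1)$ and $U_2^*\vdash\kappa(A,j_2)$. If $|D\setminus A|\le j'$, then $\kappa(A\cup D,j_3)\vdash\kappa(A,j)$ is derivable, so the induction hypothesis for $A\cup D$ gives $q_D\vdash V^*$. Hence $\kappa(A,j')\vdash V^*$ is derivable. Apply $(g_{\rm P})$, and cut with the valid sequent $\zeta\vdash g(\kappa(A,j_1),\kappa(A,j_2),\kappa(A,j'))$. This proves the claim.

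If the whole derivation has $j$ applications, then $h(q_\varnothing,q_\varnothing,\zeta)\vdash\kappa(\varnothing,j)$ is derivable, and hence valid on $F_0+t$. Put $q_\varnothing:=\{x,y\}$. For $B\neq\varnothing$, let $q_B$ consist of those $u\in I$ whose subtree has $B$ as its set of inner nodes. Then $z\in\zeta$, so $w$ belongs to the left side. Since $w\in q_B$ only for $B=I$, we get $j\ge|I|$.
\end{proof}

For the next theorem we use a result of \cite{CS}: \emph{for all large $m$ there is an unsatisfiable set $\Phi_m$ of $O(m)$ clauses in $m$ variables, with three literals each, whose resolution refutations all have length $2^{\Omega(m)}$}. As usual, allowing weakening and tautological initial clauses does not shorten refutations.

\begin{thm}\label{thm:nondef}
In either setting, there are analytic inductive axioms $B_m$ of size $O(m)$ such that, in any calculus conservative for $B_m$, every cut-free derivation of $B_m$ has $2^{\Omega(m)}$ inferences.
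\end{thm}
\begin{proof}
Take an atom $a_l$ for each literal $l$ in the variables $v_1,\dots,v_m$. Put $\delta_j:=a_{v_j}\vee a_{\neg v_j}$, $\varphi_1:=\delta_1$ and $\varphi_j:=h(\varphi_{j-1},\delta_j,\delta_j)$. Let $B_m$ be
\[
\varphi_m\ \vdash\bigvee_{\{l_1,l_2,l_3\}\in\Phi_m}h(a_{\neg l_1},a_{\neg l_2},a_{\neg l_3}).
\]
It is analytic inductive, with $\varepsilon$ constantly $+$ and with the connectives of $\varphi_m$ as its skeleton. Since $\Phi_m$ is unsatisfiable, $B_m$ is valid in the two-element algebra in which $h$ is the meet and $g$ is constantly $\top$.

For a sequent $R$ of a cut-free derivation, let $R^\circ$ be obtained by substituting $\top$ for all atoms in formulas of sort $+$, and $\bot$ for all atoms in formulas of sort $-$. Call $R$ \emph{live} if $R^\circ$ is not derivable. The end-sequent is live, since $B_m^\circ$ fails in the two-element algebra.

The map ${}^\circ$ preserves every inference other than an identity axiom. So such an inference has a live premise if it has a live conclusion. In two cases \emph{all} its premises are then live.
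\begin{itemize}
\item The inference introduces $+\delta_j$. In the LE setting, its two premises have the same image. In the DLE setting, the image of either premise yields the image of the conclusion by Cut, weakening and exchange.
\item The inference is $(h_{\rm P})$. If $U_i^\circ\vdash\bot$ is derivable, then so is $U_i^\circ\vdash V$ for every $V$, by Cut and weakening. A display postulate then yields the image of the conclusion.
\end{itemize}

Let $\mathrm{cl}(R)$ be the clause which contains $\neg l$ whenever $+a_l$ occurs as a structure in $R$, and $l$ whenever $-a_l$ does. We obtain $\mathrm{cl}(R)$, for each live conclusion $R$, from $\Phi_m$ and the clauses of its live premises. An identity axiom gives a tautology. An introduction of $+\delta_j$ is simulated by one resolution step on $v_j$. An application of $(h_{\rm P})$ is simulated by resolving a clause of $\Phi_m$ with the clauses of the three premises. In both cases a weakening may follow. For every other inference, the clause of each premise is contained in that of the conclusion, so one weakening suffices.

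The clause of the end-sequent is empty. So $\Phi_m$ has a refutation whose length is linear in the number of inferences.
\end{proof}

\subsection{The display property over general lattices}

In this subsection the setting is LE, and calculi are residuated. The display property allows a case distinction on a disjunction at any intermediate stage of a derivation. We use this to extract from a derivation of an axiom a sequent which does not follow from that axiom.

Fix $d\ge1$, $N\ge2$ and $\ell$, and write $[N]:=\{1,\dots,N\}$. Let $T=T(d,N,\ell)$ be the set of words of length at most $\ell$ over $[d]\times[N]$, with empty word $\ew$. Take an atom $q_\sigma$ for each word $\sigma$ of length $\ell$, and put
\[
\theta_\sigma:=q_\sigma\quad\text{if }|\sigma|=\ell,\qquad\qquad
\theta_\sigma:=\bigwedge_{i\in[d]}\ \bigvee_{j\in[N]}\theta_{\sigma(i,j)}\quad\text{if }|\sigma|<\ell .
\]

\begin{lemma}\label{lem:split}
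Fix $i\in[d]$ and an occurrence of the structure $+\theta_\sigma$ in a sequent, where $|\sigma|<\ell$. If for each $j\in[N]$ the sequent is derivable with $\theta_{\sigma(i,j)}$ in its place, then the sequent is derivable.
\end{lemma}
\begin{proof}
Display the occurrence, apply (Cho) and (Jun), and undo the display.
\end{proof}

Let $M\supseteq T$. Call $A\subseteq M$ \emph{closed} if $\sigma\in A$ whenever there is an $i$ such that $\sigma(i,j)\in A$ for all $j\in[N]$. The closed sets form a complete lattice $L(M)$, whose meets are intersections. Singletons and subsets of $M\setminus T$ are closed. If each $q_\sigma$ is interpreted as $\{\sigma\}$, then $\sigma\in\theta_\sigma$ for all $\sigma\in T$, by downward induction on $|\sigma|$.

\begin{thm}\label{thm:degree}
Let $m\ge2$. In the LE setting, a residuated calculus which is conservative for $A_m$ and derives it has a structural rule with a premise in which some variable occurs at least $2^m$ times.
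\end{thm}
\begin{proof}
Put $N:=2^m$ and $d:=N-1$. Suppose that each variable occurs at most $d$ times in each premise of each structural rule.

\emph{Step 1: a structural derivation.} Let $x,z,w$ be atoms, and put $t_0:=x$ and $t_i:=\hat g_3(t_{i-1},t_{i-1},z)$. Let $P$ be the closure of $\{t_m\vdash w\}$ under the structural rules. We apply Lemma~\ref{lem:real} with $|{-}p_i|:=\{t_i\}^\perp$. Then $x\in|{+}p_0|$ and $w\in|{-}p_m|$.

For $V\in|{-}p_i|$, the sequent $z\vdash\hat g(t_{i-1},t_{i-1},V)$ is in $P$. By displaying the two occurrences of $t_{i-1}$ in turn, we can replace them by any members of $\{t_{i-1}\}^{\perp\perp}=|{+}p_{i-1}|$. So $z\in|{+}\alpha_m|$. Thus $\hat h(x,x,z)\vdash w$ is a realization of $A_m$, and belongs to $P$.

Take a tree-like structural derivation $\Delta$ of this sequent from the hypothesis $t_m\vdash w$. Its only formulas are $+x$, $+z$ and $-w$. Give the root depth $1$, and let $\ell$ be the largest depth. By inserting repetitions, we may assume that all hypotheses have depth $\ell$. Let $T:=T(d,N,\ell)$.

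\emph{Step 2: a derivable sequent.} Call a tuple of words of equal length \emph{thin} if its entries are distinct, and each word has at most $d$ one-letter extensions which are prefixes of entries. Take an atom $q_\tau$ for each tuple $\tau$ of $2^i$ words of length $\ell$, where $0\le i\le m$; for $i=0$ these are the $q_\sigma$. Put
\[
\zeta:=\bigwedge_{|\tau|=|\tau'|<N}g(q_\tau,q_{\tau'},q_{\tau\tau'}),\qquad
\omega:=\bigvee\{q_\tau:|\tau|=N,\ \tau\text{ thin}\},
\]
where $\tau\tau'$ is concatenation. We claim that each sequent of depth $e$ in $\Delta$ becomes derivable if $z$ is replaced by $\zeta$, $w$ by $\omega$, and the occurrences of $x$ by $\theta_{\sigma_1},\theta_{\sigma_2},\dots$, for any thin tuple $(\sigma_1,\sigma_2,\dots)$ of words of length $e$.

First consider a hypothesis. Write $t_i[\tau]$ for $t_i$ with $\zeta$ for $z$, and with the atoms of the entries of $\tau$ for the occurrences of $x$. By induction on $i$, using $(g_{\rm P})$, (Jun) and a display postulate, $t_i[\tau]\vdash q_\tau$ is derivable. For thin $\tau$ with $|\tau|=N$, (Jun) then gives $t_m[\tau]\vdash\omega$.

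Next consider the conclusion of a rule. After the replacement, it is still an instance of the conclusion of that rule. In each corresponding premise, each $\theta_\sigma$ occurs at most $d$ times as a structure. By Lemma~\ref{lem:split}, it suffices to derive this premise with the $i$th occurrence of $\theta_\sigma$ replaced by $\theta_{\sigma(i,j)}$, for an arbitrary $j$ depending on the occurrence. The new words form a thin tuple, so the induction hypothesis applies. This proves the claim.

All pairs $((1,j),(2,j'))$ are thin. So the claim for the root, Lemma~\ref{lem:split} and $(h_{\rm S})$ give a derivation of
\begin{equation}\label{eq:bad}
h(\theta_{\ew},\theta_{\ew},\zeta)\vdash\omega.
\end{equation}

\emph{Step 3: a countermodel.} Let $I$ range over the intervals obtained from $[N]$ by repeated halving, and let $I',I''$ be the lower and upper halves of $I$. For $\sigma\in T$ define sets $E(\sigma,I)$ as follows.
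\begin{itemize}
\item $E(\sigma,\{j\})$ consists of all $\sigma\rho\in T$ such that each letter of $\rho$ has second component $j$. It contains $\sigma$.
\item For $1<|I|<N$, it is $\{(\sigma,I)\}$, where $(\sigma,I)$ is a new point.
\item $E(\sigma,[N])$ is $\{*\}$, where $*$ is one further new point, the same for all $\sigma$.
\end{itemize}
Let $M$ consist of $T$ and the new points. The complement of each $E(\sigma,I)$ is closed, and so are the complements of $T$ and of $M$. Hence a join in $L(M)$ meets one of these sets iff one of its terms does. The following operations on $L(M)$ therefore preserve all joins in each coordinate:
\begin{align*}
h(A,B,C)&:=\{*\}\ \text{ if }A\text{ meets }T\text{ and }B,C\ne\varnothing,\quad\text{and }\varnothing\text{ otherwise};\\
g_3(A,B,C)&:=\bigcup\{E(\sigma,I):|I|>1,\ A\text{ meets }E(\sigma,I'),\ B\text{ meets }E(\sigma,I''),\ C\ne\varnothing\}.
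\end{align*}

This algebra validates $A_m$. If the left side is nonempty, then $\alpha_m\ne\varnothing$ and $p_0$ contains some $\sigma\in T$. By induction, $p_i$ meets $E(\sigma,I)$ whenever $|I|=2^i$. So $*\in p_m$.

Now put $q_\sigma:=\{\sigma\}$ and $q_{\tau\tau'}:=g_3(q_\tau,q_{\tau'},M)$. Then $\zeta=M$, and the left side of \eqref{eq:bad} is $\{*\}$. Suppose that $*\in q_\tau$, where $\tau=(\sigma_1,\dots,\sigma_N)$. Unwinding the definition of $g_3$ gives a single $\sigma$ such that $\sigma_j\in E(\sigma,\{j\})$ for all $j$. If $|\sigma|=\ell$, all entries of $\tau$ are equal. If $|\sigma|<\ell$, the entries pass through $N>d$ different one-letter extensions of $\sigma$. In both cases $\tau$ is not thin. Hence $*\notin\omega$, and \eqref{eq:bad} fails. This contradicts conservativity.
\end{proof}

The same method shows that analyticity cannot be dropped from Proposition~\ref{prop:le}, whatever the bound.

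\begin{thm}\label{thm:none}
Let $\cF=\{\Diamond\}$ and $\cG=\{\Box\}$. In the LE setting, no residuated calculus which derives $p\vdash\Diamond\Box p$ is conservative for it.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:cut}, there is a cut-free tree-like derivation of the axiom. Its formulas are among $+p$, $-p$, $-\Box p$ and $-\Diamond\Box p$. Let $\ell$ be its height, and let $N\ge2$ exceed the number of occurrences of $+p$ in each of its sequents. Put $T:=T(2,N,\ell)$.

The \emph{type} of a word is the sequence of the first components of its letters. An \emph{$\iota$-set} is a set of fewer than $N$ words of type $\iota$. Let ${\uparrow}A$ be the set of words in $T$ with a prefix in $A$. Put
\[
\beta_A:=\bigvee_{\rho\in{\uparrow}A}\theta_\rho,\qquad
\kappa_\iota:=\bigvee_{A\text{ an }\iota\text{-set}}\Box\beta_A,\qquad
\omega:=\Diamond\bigvee_{|\iota|<\ell}(\kappa_{\iota1}\wedge\kappa_{\iota2}).
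\]
Consider a sequent whose subderivation has height $r$, and an $\iota$-set $A$ with $|\iota|+r\le\ell$. We claim that the sequent is derivable after any replacement of the following kind:
\begin{itemize}
\item each $+p$ becomes some $\theta_\sigma$ with $\sigma\in A$, and each $-\Diamond\Box p$ becomes $\omega$;
\item each $-p$ becomes some $\chi$ such that $\beta_A\vdash\chi$ is derivable;
\item each $-\Box p$ becomes some $\chi$ such that $\Box\beta_A\vdash\chi$ is derivable.
\end{itemize}
We argue by induction on $r$. Identity axioms and structural rules are immediate. For $(\Box_{\rm S})$, replace the active $p$ by $\beta_A$, apply the rule, and cut.

Consider $(\Diamond_{\rm P})$ with premise $U\vdash\Box p$, and let $U^*$ be $U$ after the replacement. Fix $i\in\{1,2\}$. We derive $U^*\vdash\kappa_{\iota i}$. By Lemma~\ref{lem:split}, we may first replace each $+\theta_\sigma$ in $U^*$ by an arbitrary $\theta_{\sigma(i,j)}$. The new words form an $\iota i$-set $A'$. The sequents $\beta_{A'}\vdash\beta_A$ and $\Box\beta_{A'}\vdash\kappa_{\iota i}$ are derivable, so the induction hypothesis for $A'$ applies. From the two sequents $U^*\vdash\kappa_{\iota i}$, the rules (Cho), (Jun) and $(\Diamond_{\rm P})$ give $\hat\Diamond U^*\vdash\omega$. This proves the claim. In particular, $\theta_{\ew}\vdash\omega$ is derivable.

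For the countermodel, let $M:=T\times\mathbb N$, with $T$ identified with $T\times\{0\}$. On $L(M)$, put $\Diamond\varnothing:=\varnothing$ and $\Diamond A:=M$ for $A\ne\varnothing$. Put $\Box M:=M$ and $\Box A:=\{(\sigma,e+1):(\sigma,e)\in A\}$ for $A\ne M$. This is an algebra. It validates $p\vdash\Diamond\Box p$, since $\Box$ preserves nonemptiness.

Interpret each $q_\sigma$ as $\{\sigma\}$. For an $\iota$-set $A$, the set ${\uparrow}A$ is closed because $|A|<N$. Hence $\beta_A\subseteq{\uparrow}A$. So $\kappa_\iota$ only contains pairs $(\sigma,1)$ such that the type of $\sigma$ extends $\iota$. It follows that $\kappa_{\iota1}\wedge\kappa_{\iota2}=\varnothing$ for all $\iota$, and $\omega=\varnothing$. Since $\theta_{\ew}\ne\varnothing$, the derivable sequent $\theta_{\ew}\vdash\omega$ fails.
\end{proof}

\section{Conclusions}\label{sec:concl}

\paragraph{Main contribution}
Theorem~\ref{thm:main} lowers the cost of syntactic completeness from doubly to singly exponential for all analytic inductive axioms, within proper display calculi. It gives a polynomial bound for definite axioms, and it covers inductive axioms which are not analytic. It supplies all upper bounds in Table~\ref{tab}. The lower bounds come from Theorem~\ref{thm:pure} for pure calculi, Theorem~\ref{thm:nondef} for the rest of the first row, Theorem~\ref{thm:degree} for residuated calculi in the second row, and Theorem~\ref{thm:tree} for tree-like derivations. Theorem~\ref{thm:none} shows that the restriction on the display property in Theorem~\ref{thm:main}(1) is necessary.

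\paragraph{Scope}
The construction is modular. Different axioms use different auxiliary connectives, so the rules for a finite set of axioms can simply be put together. For non-analytic axioms, it provides explicit cut-free derivations of the kind conjectured in \cite{DGP} for inception calculi. It does so in a different formalism, and we make no claim about that conjecture itself. The lower bounds are worst-case statements for one signature, and particular signatures may admit smaller bounds.

\paragraph{Soundness and conservativity}
Theorems~\ref{thm:tree}, \ref{thm:nondef}, \ref{thm:degree} and~\ref{thm:none} assume only that the calculus derives nothing outside the logic. Theorem~\ref{thm:pure} assumes that the rules are sound on the finite algebras of the logic, as ALBA-generated rules are. We leave open whether pure rules which are conservative, but not sound, can be smaller.

\end{document}
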